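\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R}
\newcommand{\hol}{\operatorname{Hol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rhaly operators acting on Hardy spaces]{Rhaly operators acting on the Hardy spaces $H^p$, $0<p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H10; 47B91; 42B25}
\keywords{Rhaly operators, Hardy spaces, Bergman spaces, Dirichlet spaces, Besov spaces, Cauchy transforms}

\begin{abstract}
We characterize the bounded and the compact Rhaly operators on $H^p$ for every $0<p\le\infty$. The answer was known for $1<p\le2$. The condition on the symbol is a Zygmund-type smoothness condition for $p\le1$, a square function inequality for $2<p<\infty$, and being a multiplier of Cauchy transforms for $p=\infty$.

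More generally, we determine up to constants the norm and the essential norm from $H^p$ into $H^q$ whenever $0<p<\infty$ and $p/(p+1)<q<\infty$. This range is sharp: the criterion fails for $q\le p/(p+1)$, and for $q<p/(p+1)$ the problem contains that of describing all coefficient multipliers from $H^p$ into $H^q$. We also settle the case $q=\infty$ and obtain results for Bergman, Dirichlet, and derivative-Hardy spaces with small exponents.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\hol(\D)$ be the space of analytic functions in the unit disc $\D$, and let $(\eta)=\{\eta_n\}_{n\ge0}$ be the sequence of Taylor coefficients of a function $F\in\hol(\D)$. The \emph{Rhaly operator} $\R_{(\eta)}=\R_F$ with symbol $F$ acts on $f(z)=\sum a_kz^k\in\hol(\D)$ by
\[
\R_Ff(z)=\sum_{n=0}^\infty\eta_n\Big(\sum_{k=0}^na_k\Big)z^n .
\]
Thus $\R_Ff=F\star\frac{f}{1-z}$, where $\star$ is the coefficientwise product of power series. The choice $\eta_n=1/(n+1)$ gives the Ces\`aro operator.

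Integrals over $\T=\partial\D$ and the norms $\|\cdot\|_p$ refer to normalized arc length. As usual, $M_p(r,f)$ denotes the integral means, $H^p$ the Hardy spaces \cite{Du}, and $A^p_\alpha$ ($\alpha>-1$) the Bergman spaces with weight $(1-|z|^2)^\alpha$. The Dirichlet space $\mathcal D^p_\alpha$ and the derivative-Hardy space $S^p$ are defined by the conditions $f'\in A^p_\alpha$ and $f'\in H^p$. Recall that $A^p_\alpha=\mathcal D^p_{\alpha+p}$. We write $\mathcal B(X,Y)$ and $\mathcal K(X,Y)$ for the bounded and the compact operators, omitting $Y$ if $Y=X$, and $\|T\|_e$ for the distance from $T$ to $\mathcal K(X,Y)$.

Rhaly operators given by the moments of a measure on $[0,1)$ were studied on Hardy spaces in \cite{GGM,Bl}. Galanopoulos and Girela \cite{GG} took up the problem for arbitrary symbols. They proved that boundedness on $H^p$, $1<p<\infty$, forces
\[
M_p(r,F')=O\Big((1-r)^{\frac1p-1}\log\frac1{1-r}\Big),
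\]
and that the same estimate without the logarithm, that is, $F\in\Lambda^p_{1/p}$, is sufficient if $1<p\le2$. They also gave sufficient conditions for $p>2$ and for $p=1$, and necessary ones for $p=1$.

The logarithm has since been removed. For $1<p\le\min(2,q)$ and $q<\infty$ it is now known that $\R_F\in\mathcal B(H^p,H^q)$ exactly when $M_q(r,F')=O((1-r)^{1/p-1})$; see \cite{GG2} and the references there. Shi \cite{Shi} classified the bounded and the compact Rhaly operators from $\mathcal D^p_\alpha$ into $\mathcal D^q_\beta$ for $1<p,q<\infty$, and showed that $F\in\Lambda^p_{1/p}$ does not imply boundedness on $H^p$ if $p>2$. These works leave the problem on $H^p$ open for $p>2$ and for $p\le1$. We solve it in both ranges.

Some notation is needed. Fix a nonincreasing $\omega\in C^\infty(\mathbb R)$ with $\omega=1$ on $(-\infty,3/2]$ and $\omega=0$ on $[2,\infty)$. Put $V_j(z)=\sum_{n\ge0}\omega(2^{-j}n)z^n$ for $j\ge0$, $V_j=0$ for $j<0$, and
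\[
W_j=V_j-V_{j-1},\qquad \Delta_jf=W_j\star f .
\]
Then $f=\sum_{j\ge0}\Delta_jf$ is the usual decomposition into smooth dyadic blocks. The Besov space $B^\sigma_{q,u}$ consists of those $F\in\hol(\D)$ for which $\{2^{j\sigma}\|\Delta_jF\|_q\}\in\ell^u$, and $b^\sigma_q$ of those for which this sequence tends to $0$. For $J\ge0$ define
\[
\Gamma_{p,q}(F,J)=\sup_{\|c\|_{\ell^p}\le1}\Big\|\Big(\sum_{j\ge J}\big|c_j\,2^{j/p}\Delta_jF\big|^2\Big)^{1/2}\Big\|_q,
\qquad \Gamma_{p,q}(F)=\Gamma_{p,q}(F,0).
\]
Finally, $\mathfrak C$ is the space of Cauchy transforms $\int_\T(1-\bar\zeta z)^{-1}d\mu(\zeta)$ of complex measures, normed by the least total variation of a representing measure, and $\mathfrak M$ is the Banach algebra of its pointwise multipliers \cite{CMR}.

\begin{theorem}\label{diag}
Let $F\in\hol(\D)$.

(a) Let $0<p\le2$ and let $n>1/p$ be an integer. Then $\R_F\in\mathcal B(H^p)$ if and only if
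\[
M_p(r,F^{(n)})=O\big((1-r)^{\frac1p-n}\big),\quad r\to1,
\]
and $\R_F\in\mathcal K(H^p)$ if and only if this holds with $o$ in place of $O$.

(b) Let $2<p<\infty$. Then $\R_F\in\mathcal B(H^p)$ if and only if $\Gamma_{p,p}(F)<\infty$, and $\R_F\in\mathcal K(H^p)$ if and only if $\Gamma_{p,p}(F,J)\to0$ as $J\to\infty$.

(c) $\R_F\in\mathcal B(H^\infty)$ if and only if $F\in\mathfrak M$, and $\R_F\in\mathcal K(H^\infty)$ if and only if $F$ is in the closure of the polynomials in $\mathfrak M$.
\end{theorem}

For instance, $\R_F$ is bounded on $H^1$ exactly when $M_1(r,F'')=O(1/(1-r))$. It is bounded on $H^4$ exactly when the matrix $\big(2^{(i+j)/2}\|\Delta_iF\,\Delta_jF\|_2^2\big)_{i,j}$ is bounded on $\ell^2$. Theorem~\ref{diag} is the case $p=q$ of the next three theorems, of which the first is our central result.

\begin{theorem}\label{main}
Let $0<p<\infty$ and $\frac p{p+1}<q<\infty$. For every $F\in\hol(\D)$,
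\[
\|\R_F\|_{H^p\to H^q}\asymp\Gamma_{p,q}(F).
\]
If these quantities are finite, then $\|\R_F\|_e\asymp\lim_{J\to\infty}\Gamma_{p,q}(F,J)$. In particular, $\R_F$ is compact if and only if this limit is $0$.
\end{theorem}

The next result says exactly when the criterion reduces to a Besov condition.

\begin{theorem}\label{besov}
Let $p,q$ be as in Theorem~\ref{main}, and set
\[
\frac1{u_0}=\Big(\frac1{\min(q,2)}-\frac1p\Big)_+,\qquad
\frac1{u_1}=\Big(\frac1{\max(q,2)}-\frac1p\Big)_+ .
\]

(i) The condition $F\in B^{1/p}_{q,u_0}$ is sufficient, and the condition $F\in B^{1/p}_{q,u_1}$ is necessary, for $\R_F\in\mathcal B(H^p,H^q)$. The two coincide if $q=2$ or $p\le\min(2,q)$. In the latter case $\R_F$ is compact if and only if $F\in b^{1/p}_q$.

(ii) If $q\ne2$ and $p>\min(2,q)$, then $u_0<u_1$ and neither exponent can be improved. Moreover, there are $F,G\in\hol(\D)$ such that each $\Delta_jG$ is a rotation of $\Delta_jF$, while $\R_F\in\mathcal K(H^p,H^q)$ and $\R_G\notin\mathcal B(H^p,H^q)$.
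\end{theorem}

\begin{theorem}\label{infty}
For $F\in\hol(\D)$, the norm of $\R_F:H^p\to H^\infty$ is comparable to

(i) $\sup_j2^{j/p}\|\Delta_jF\|_\infty$, if $0<p\le1$;

(ii) $\|F\|_{H^\infty}+\sup_{w\in\D}\big\|z\mapsto\frac{F(w)-F(wz)}{1-z}\big\|_{H^{p'}}$, if $1<p<\infty$ and $p'=\frac p{p-1}$;

(iii) $\|F\|_{\mathfrak M}$, if $p=\infty$.

\noindent In each case $\R_F$ is compact if and only if $F$ is a limit of polynomials in this norm.
\end{theorem}

The restrictions on $p$ and $q$ in Theorem~\ref{main} cannot be relaxed.

\begin{theorem}\label{sharp}
(i) If $p<\infty$ and $0<q\le\frac p{p+1}$, or if $q<p=\infty$, there is $F\in\hol(\D)$ with $\Gamma_{p,q}(F)<\infty$ and $\R_F\notin\mathcal B(H^p,H^q)$.

(ii) Let $0<p<\infty$ and $0<q<\frac p{p+1}$. Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$. Given a polynomial $\Lambda$ with $\Lambda(0)=0$, let $\|\Lambda\|_{p\to q}$ be the norm of $h\mapsto\Lambda\star h$ from $H^p$ into $H^q$, and put $F_L(z)=\Lambda(z^L)\sum_{n\in\mathbb Z}\psi(n/L)z^n$. Then, for all sufficiently large integers $L$,
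\[
\tfrac12\|\Lambda\|_{p\to q}\le\|\R_{F_L}\|_{H^p\to H^q}\le C(p,q,\psi)\|\Lambda\|_{p\to q}.
\]
\end{theorem}

For $1<p<2$ and $q<p$, Stein's theorem \cite{St} makes $\|\Lambda\|_{p\to q}$ comparable to the weak type $(p,p)$ norm of the Fourier multiplier $\Lambda$, for which no explicit description is known. We do not give a characterization for the pairs $(p,q)$ in Theorem~\ref{sharp}\,(i). All other pairs in $(0,\infty]^2$ are covered by Theorems~\ref{main} and~\ref{infty}.

The method also applies to the other spaces considered in \cite{GG}.

\begin{theorem}\label{dir}
Let $0<p<\infty$, $\frac p{p+1}<q<\infty$ and $\alpha,\beta>-1$. Put $\sigma=\frac{\alpha+2}p-\frac{\beta+1}q$ and $\frac1u=(\frac1q-\frac1p)_+$. If $\alpha>p-2$, then $\R_F\in\mathcal B(\mathcal D^p_\alpha,\mathcal D^q_\beta)$ if and only if $F\in B^\sigma_{q,u}$. Compactness is equivalent to boundedness if $q<p$, and to $F\in b^\sigma_q$ if $p\le q$. The same statements hold for $\R_F:A^p_\alpha\to A^q_\beta$, without the assumption $\alpha>p-2$.
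\end{theorem}

For $p,q>1$ this is due to Shi \cite{Shi}, who also treats $\alpha\le p-2$. Since $\alpha>p-2$ is automatic when $p\le1$, the bounded and the compact Rhaly operators on $\mathcal D^p_\alpha$ and on $A^p_\alpha$ are now known for all $0<p<\infty$ and $\alpha>-1$.

\begin{theorem}\label{Sp}
(i) If $1\le p<\infty$ and $\frac12<q<\infty$, then $\R_F:S^p\to S^q$ is bounded if and only if it is compact, if and only if $F\in S^q$.

(ii) If $0<p<1$ and $\frac p{p+1}<q<\infty$, then $\R_F:S^p\to S^q$ is bounded (compact) if and only if $\R_F:H^p\to H^q$ is bounded (compact).
\end{theorem}

Part (i) was proved in \cite{GG} for $q>1$.

The work closest to Theorem~\ref{main} concerns the generalized Hilbert operator $f\mapsto\int_0^1f(t)g'(tz)\,dt$. Following partial results, among them those of \cite{NPW}, Ma \cite[Theorem~3.1]{Ma} characterized its boundedness on $H^p$, $1<p<\infty$, by an $\ell^p\to H^p$ inequality for the dyadic blocks of $g'$. He also described its essential norm by the tails of that inequality. Our condition has the same form. Ma's proof uses the Marcinkiewicz multiplier theorem, which is not available here: the partial sums $\sum_{k\le n}a_k$ of an $H^p$ function need not have the required variation on dyadic blocks, and we allow $q\le1$. Instead, we dominate a small power of each block of $\R_Ff$ by an average of the same power of the corresponding block of $F$. The averaging kernels depend on $f$, but together they satisfy H\"ormander's condition with a bound independent of $f$. Assembling dyadic pieces by Calder\'on--Zygmund theory in this way is in the spirit of \cite{Ca,Se}. The use of H\"older's inequality together with the Hardy--Littlewood embedding is taken from \cite{GG}, where it is credited to Nowak.

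Section~\ref{prelim} gathers the tools. Lower bounds are proved in Section~\ref{nec} and upper bounds in Section~\ref{suf}, where the proofs of Theorems~\ref{main} and~\ref{dir} are completed. Section~\ref{further} contains the proofs of Theorems~\ref{diag}, \ref{besov}, \ref{infty} and~\ref{sharp}, and Section~\ref{secSp} that of Theorem~\ref{Sp}. The constants implicit in $\lesssim$ and $\asymp$ depend only on the exponents and on the fixed cutoff functions.

\section{Preliminary definitions and results}\label{prelim}

We identify $\T$ with $\mathbb R/2\pi\mathbb Z$, write $|t|$ for the distance from $t$ to $0$, and denote convolution on $\T$ by $*$. On polynomials, $*$ and $\star$ agree. The spectrum of a function is the set of indices of its nonzero coefficients. We shall often use that convolution with $\{2^{-\delta|j|}\}$, $\delta>0$, is bounded on $\ell^p$ for every $p>0$.

\subsection{Inequalities for polynomials}
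If $\psi\in C_c^\infty(\mathbb R)$, $N\ge1$ and $A>0$, Poisson's summation formula gives
\begin{equation}\label{kernel}
\Big|\sum_{n\in\mathbb Z}\psi(n/N)e^{int}\Big|\le CN(1+N|t|)^{-A}.
\end{equation}
Here $C$ depends only on $A$, the support of $\psi$, and bounds for finitely many of its derivatives. In particular, the $L^s$ norm of this sum is $O(N^{1-1/s})$ for every $s>0$.

Let $P,Q$ be trigonometric polynomials of degree at most $N$. Nikolskii's inequality states that
\begin{equation}\label{nik}
\|P\|_b\lesssim N^{\frac1s-\frac1b}\|P\|_s,\qquad 0<s\le b\le\infty .
\end{equation}
Applying it with $b=1$ to $t\mapsto P(x-t)Q(t)$ gives the well-known estimate
\begin{equation}\label{point}
|P*Q|^s\lesssim N^{1-s}\,|P|^s*|Q|^s,\qquad 0<s\le1 .
\end{equation}
Young's inequality then yields
\begin{equation}\label{young}
\|P*Q\|_q\lesssim N^{\frac1s-1}\|P\|_q\|Q\|_s,\qquad 0<s\le\min(1,q).
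\end{equation}

The threshold $p/(p+1)$ comes from the following lemma on division by $1-z$.

\begin{lemma}\label{division}
Let $0<b<\infty$, $N\ge1$, and let $Q$ be a polynomial of degree at most $N$. Then
\begin{equation}\label{schur}
\|(1+N|t|)Q\|_b\lesssim N\|(1-z)Q\|_b .
\end{equation}
If $\frac b{b+1}<s<b$, there is $\varepsilon=\varepsilon(s,b)\in(0,1)$ such that
\begin{equation}\label{div}
N^{\frac1s-1}\|(1+N|t|)^\varepsilon Q\|_s\lesssim N^{\frac1b}\|(1-z)Q\|_b .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nik}, $\|Q\|_\infty^b\lesssim N\|Q\|_b^b$. Hence there is $\delta=\delta(b)>0$ such that the arc $|t|<\delta/N$ carries at most half of $\int|Q|^b$. Outside this arc, $1+N|t|\lesssim N|1-e^{it}|$. This proves \eqref{schur}.

Put $\frac1a=\frac1s-\frac1b\in(0,1)$ and choose $\varepsilon\in(0,1)$ with $a(1-\varepsilon)>1$. Then $\|(1+N|t|)^{\varepsilon-1}\|_a\lesssim N^{-1/a}$, and \eqref{div} follows from H\"older's inequality and \eqref{schur}.
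\end{proof}

\subsection{Dyadic blocks}
We have $W_0=1+z$. For $j\ge1$, the coefficients of $W_j$ are nonnegative and vanish outside $(2^{j-1},2^{j+1})$. On $[2^j,3\cdot2^{j-1}]$ they equal $1$, and those of every other $W_i$ vanish. Also $W_j(1)\asymp2^j$. Set
\[
\widetilde W_j=W_{j-1}+W_j+W_{j+1}=V_{j+1}-V_{j-2},\qquad U_j=W_j/W_j(1).
\]
Then $W_j\star\widetilde W_j=W_j$, and $W_j\star\widetilde W_i=0$ if $|i-j|\ge3$. By \eqref{kernel} and \eqref{young}, for $A>0$ and $0<q\le\infty$,
\begin{gather}
|W_j(e^{it})|\lesssim2^j(1+2^j|t|)^{-A},\qquad \|U_j\|_q\lesssim2^{-j/q},\label{Wj}\\
\|\Delta_jP\|_q\lesssim\|P\|_q\quad\text{if }\deg P\le2^{j+5}.\label{block}
\end{gather}

The following facts are classical; see \cite{Os,Pa}. Part (iv) is the dyadic form of the Hardy--Littlewood inequality \cite[Theorem~5.11]{Du}.

\begin{other}\label{LP}
Let $0<p<\infty$ and $f\in\hol(\D)$.

(i) $\|f\|_{H^p}\asymp\|\{\Delta_jf\}\|_{L^p(\ell^2)}$ and $\|f\|_{S^p}\asymp\|\{2^j\Delta_jf\}\|_{L^p(\ell^2)}$.

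(ii) $\mathcal D^p_\alpha=B^{1-(\alpha+1)/p}_{p,p}$ for $\alpha>-1$, with equivalent norms.

(iii) If $n>\sigma>0$, $n$ an integer, then $f\in B^\sigma_{p,\infty}$ if and only if $M_p(r,f^{(n)})=O((1-r)^{\sigma-n})$. The same holds for $b^\sigma_p$ with $o$ in place of $O$.

(iv) If $p<b<\infty$, then $\big\|\{2^{j(\frac1b-\frac1p)}\|\Delta_jf\|_b\}\big\|_{\ell^p}\lesssim\|f\|_{H^p}$.
\end{other}

Write $T_Jg=g-V_J\star g$. By the location of the spectra and \eqref{block},
\begin{equation}\label{tail}
\begin{gathered}
\Delta_jT_Jg=0\quad(j<J),\qquad \Delta_jT_Jg=\Delta_jg\quad(j\ge J+2),\\
\|\Delta_jT_Jg\|_q\lesssim\|\Delta_jg\|_q\quad(j=J,\,J+1).
\end{gathered}
\end{equation}

\begin{lemma}\label{ess}
Let $X$ be any of the spaces above, and let $Y$ be $H^q$, $S^q$ or $\mathcal D^q_\beta$ with $0<q<\infty$, or the disc algebra. If $\R_F\in\mathcal B(X,Y)$, then
\[
\|\R_F\|_e\asymp\limsup_{J\to\infty}\|\R_{T_JF}\|_{X\to Y}.
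\]
\end{lemma}

\begin{proof}
The operators $T_J$ are uniformly bounded on $Y$ and tend to $0$ pointwise. This follows from Theorem~\ref{LP} and \eqref{tail}; for the disc algebra, use \eqref{kernel} with $\psi(x)=\omega(|x|)$. Hence $\|T_JK\|\to0$ for each $K\in\mathcal K(X,Y)$. Since $\R_{T_JF}=T_J\R_F$, we get $\limsup\|\R_{T_JF}\|\lesssim\|\R_F-K\|$. For the reverse inequality, note that $\R_F-\R_{T_JF}$ has finite rank.
\end{proof}

\subsection{A vector-valued convolution inequality}
We need the theorem of Benedek, Calder\'on and Panzone \cite{BCP} for diagonal kernels acting on $\ell^v$. See \cite{GLY} for a setting which includes the circle.

\begin{other}\label{CZ}
Let $1<u,v<\infty$. Suppose that $\|k_j\|_1\le1$ for all $j$ and that
\[
\int_{|t|\ge2|y|}\sup_j|k_j(t-y)-k_j(t)|\,dt\le1,\qquad y\in\T .
\]
Then $\|\{k_j*g_j\}\|_{L^u(\ell^v)}\le C(u,v)\|\{g_j\}\|_{L^u(\ell^v)}$.
\end{other}

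\begin{lemma}\label{vector}
Let $1<u,v<\infty$ and $\delta>0$. Suppose that the functions $k_j\ge0$, $j\ge0$, satisfy
\begin{gather*}
\int_\T k_j(t)(1+2^j|t|)^\delta dt\le C_0,\\
\int_\T|k_j(t-y)-k_j(t)|\,dt\le C_0(2^j|y|)^\delta\quad\text{if }2^j|y|\le1 .
\end{gather*}
Then $\|\{k_j*g_j\}\|_{L^u(\ell^v)}\le C(u,v,\delta)\,C_0\|\{g_j\}\|_{L^u(\ell^v)}$.
\end{lemma}

\begin{proof}
Let $y\neq0$. The first hypothesis gives $\int_{|t|\ge|y|}k_j\le C_0(2^j|y|)^{-\delta}$. Replacing the supremum by a sum, we see that the integral in Theorem~\ref{CZ} is at most
\[
C_0\sum_{2^j|y|\le1}(2^j|y|)^\delta+2C_0\sum_{2^j|y|>1}(2^j|y|)^{-\delta}\le C(\delta)C_0 .\qedhere
\]
\end{proof}

\section{Necessary conditions}\label{nec}

No relation between $p$ and $q$ is needed in this section.

\begin{proposition}\label{lower}
Let $0<p,q<\infty$ and $\alpha,\beta>-1$, and define $\sigma,u$ as in Theorem~\ref{dir}. Then

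(i) $\Gamma_{p,q}(F)\lesssim\|\R_F\|_{H^p\to H^q}$;

(ii) $\sup_j2^{j/p}\|\Delta_jF\|_\infty\lesssim\|\R_F\|_{H^p\to H^\infty}$;

(iii) $\|F\|_{B^\sigma_{q,u}}\lesssim\|\R_F\|_{\mathcal D^p_\alpha\to\mathcal D^q_\beta}$.
\end{proposition}

\begin{proof}
Let $E$ be a residue class modulo $3$, let $c$ be a finitely supported sequence with support in $E$, and for $\gamma\in\mathbb R$ put
\[
f_{c,\gamma}(z)=(1-z)\sum_jc_j2^{j\gamma}\widetilde W_j(z).
\]
Then $\R_Ff_{c,\gamma}=\sum_jc_j2^{j\gamma}\widetilde W_j\star F$, and therefore
\begin{equation}\label{test}
\Delta_j\R_Ff_{c,\gamma}=c_j2^{j\gamma}\Delta_jF,\qquad j\in E .
\end{equation}
By \eqref{Wj}, $|(1-e^{it})\widetilde W_j(e^{it})|\lesssim(1+2^j|t|)^{-2/p}$. On the set $2^{-k-1}\pi<|t|\le2^{-k}\pi$ we have
\[
2^{j/p}(1+2^j|t|)^{-2/p}\lesssim2^{k/p}2^{-|j-k|/p}.
\]
Integrating over these sets and adding, we obtain
\begin{equation}\label{packets}
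\Big\|\sum_j|c_j|2^{j/p}(1+2^j|t|)^{-2/p}\Big\|_p^p\lesssim\sum_{k\ge0}\Big(\sum_j2^{-|j-k|/p}|c_j|\Big)^p\lesssim\|c\|_{\ell^p}^p .
\end{equation}
Hence $\|f_{c,1/p}\|_{H^p}\lesssim\|c\|_{\ell^p}$. By \eqref{test} and Theorem~\ref{LP}\,(i),
\[
\|\{c_j2^{j/p}\Delta_jF\}\|_{L^q(\ell^2)}\lesssim\|\R_Ff_{c,1/p}\|_{H^q}\lesssim\|\R_F\|\,\|c\|_{\ell^p}.
\]
Splitting an arbitrary sequence into three classes and using monotone convergence, we get (i). For (ii), take $c$ with a single nonzero term and use that $\|W_j\|_1\lesssim1$.

For (iii), let $\gamma=\frac{\alpha+2}p-1$. The polynomial $(1-z)\widetilde W_j$ has degree at most $2^{j+2}$ and $L^p$ norm $O(2^{-j/p})$, and it is annihilated by $\Delta_i$ if $|i-j|>3$. By \eqref{block},
\[
2^{i(1-\frac{\alpha+1}p)}\|\Delta_if_{c,\gamma}\|_p\lesssim\sum_{|j-i|\le3}|c_j| ,
\]
so $\|f_{c,\gamma}\|_{\mathcal D^p_\alpha}\lesssim\|c\|_{\ell^p}$. Since $\gamma+1-\frac{\beta+1}q=\sigma$, Theorem~\ref{LP}\,(ii) and \eqref{test} give
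\[
\big\|\{c_j2^{j\sigma}\|\Delta_jF\|_q\}\big\|_{\ell^q}\lesssim\|\R_F\|\,\|c\|_{\ell^p}.
\]
This extends to all $c$ as before. The norm of a diagonal operator from $\ell^p$ into $\ell^q$ is the $\ell^u$ norm of its diagonal, so (iii) follows.
\end{proof}

\section{Sufficient conditions}\label{suf}

The upper bounds rest on the following estimate. It says that $\R_F$ acts on the $j$-th block as if all the partial sums $\sum_{k\le n}a_k$ were replaced by one number $m_j$.

\begin{proposition}\label{upper}
Let $0<b<\infty$ and $\frac b{b+1}<q\le\infty$. For $F,f\in\hol(\D)$ put
\[
m_j=\sum_{i=0}^{j+1}2^{i/b}\|\Delta_if\|_b,\qquad j\ge0 .
\]
Then
\begin{equation}\label{scalar}
\|\Delta_j\R_Ff\|_q\lesssim m_j\|\Delta_jF\|_q .
\end{equation}
If $q<\infty$, then, uniformly over all sequences of numbers $w_j\ge0$,
\begin{equation}\label{square}
\|\{w_j\Delta_j\R_Ff\}\|_{L^q(\ell^2)}\lesssim\|\{w_jm_j\Delta_jF\}\|_{L^q(\ell^2)} .
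\end{equation}
\end{proposition}

\begin{proof}
Fix $s$ with $\frac b{b+1}<s<\min(1,b,q)$, and let $\varepsilon$ be given by Lemma~\ref{division}.

\emph{Step 1: a formula for the blocks.} Put $h_j=\widetilde W_j\star f$, so that
\[
f=V_{j-2}\star f+h_j+T_{j+1}f .
\]
The operator $\Delta_j\R_F=\R_{\Delta_jF}$ annihilates $T_{j+1}f$ and $U_{j+2}$, since their spectra lie to the right of that of $W_j$. The spectrum of $V_{j-2}\star f$ lies to the left of that of $W_j$, so this function is mapped to $(V_{j-2}\star f)(1)\Delta_jF$. Consequently,
\begin{equation}\label{formula}
\Delta_j\R_Ff=(V_{j-2}\star f)(1)\,\Delta_jF+Q_j\star\Delta_jF,\qquad
Q_j=\frac{h_j-h_j(1)U_{j+2}}{1-z}.
\end{equation}
As $U_{j+2}(1)=1$, $Q_j$ is a polynomial, of degree less than $2^{j+3}$. By \eqref{nik} and \eqref{Wj},
\begin{gather}
|(V_{j-2}\star f)(1)|\le\sum_{i\le j-2}\|\Delta_if\|_\infty\lesssim m_j,\label{low}\\
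\|(1-z)Q_j\|_b\lesssim\|h_j\|_b+2^{-j/b}\|h_j\|_\infty\lesssim\|h_j\|_b\lesssim2^{-j/b}m_j .\label{Qj}
\end{gather}

\emph{Step 2: the kernels.} Define
\[
k_j(t)=m_j^{-s}\,2^{j(1-s)}|Q_j(e^{it})|^s .
\]
If $m_j=0$, then $Q_j=0$ and we set $k_j=0$. From \eqref{formula}, \eqref{low} and \eqref{point} we get, everywhere on $\T$,
\begin{equation}\label{dom}
|\Delta_j\R_Ff|^s\lesssim|m_j\Delta_jF|^s+k_j*|m_j\Delta_jF|^s .
\end{equation}
We claim that the $k_j$ satisfy the hypotheses of Lemma~\ref{vector} with $\delta=\varepsilon s$ and $C_0$ independent of $f$. First, \eqref{div} and \eqref{Qj} give
\begin{equation}\label{moment}
\int_\T k_j(t)(1+2^j|t|)^{\varepsilon s}\,dt\lesssim1 .
\end{equation}
Next, let $y$ be real with $\tau=2^jy$ satisfying $0<|\tau|\le1$. Fix $\chi\in C_c^\infty(-1,9)$ equal to $1$ on $[0,8]$, and put $\psi_\tau(x)=\chi(x)(e^{-i\tau x}-1)/\tau$. Each derivative of $\psi_\tau$ is bounded uniformly in $\tau$. The function $Q_j(e^{i(t-y)})-Q_j(e^{it})$ is the convolution of $Q_j$ with $\tau\sum_n\psi_\tau(2^{-j}n)e^{int}$. By \eqref{kernel} and \eqref{young}, its $L^s$ norm is $O(|\tau|\,\|Q_j\|_s)$. Since $\big||z|^s-|w|^s\big|\le|z-w|^s$, it follows that
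\[
\int_\T|k_j(t-y)-k_j(t)|\,dt\lesssim|\tau|^s\|k_j\|_1\lesssim(2^j|y|)^{\varepsilon s}.
\]
This proves the claim.

\emph{Step 3: conclusion.} Taking $L^{q/s}$ norms in \eqref{dom} and using Young's inequality and \eqref{moment}, we obtain \eqref{scalar}. If $q<\infty$, put $g_j=|w_jm_j\Delta_jF|^s$. Both $q/s$ and $2/s$ belong to $(1,\infty)$, so \eqref{dom} and Lemma~\ref{vector} give
\[
\|\{w_j\Delta_j\R_Ff\}\|^s_{L^q(\ell^2)}\lesssim\|\{g_j+k_j*g_j\}\|_{L^{q/s}(\ell^{2/s})}\lesssim\|\{g_j\}\|_{L^{q/s}(\ell^{2/s})}.
\]
The last quantity is the $s$-th power of the right side of \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $q>\frac p{p+1}$, we can choose $b>p$ with $q>\frac b{b+1}$. Let $f\in H^p$, and set $d_i=2^{i(\frac1b-\frac1p)}\|\Delta_if\|_b$. Then $2^{-j/p}m_j=\sum_{i\le j+1}2^{(i-j)/p}d_i$, so Theorem~\ref{LP}\,(iv) shows that
\begin{equation}\label{mj}
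\|\{2^{-j/p}m_j\}\|_{\ell^p}\lesssim\|f\|_{H^p}.
\end{equation}
By Theorem~\ref{LP}\,(i), \eqref{square} with $w_j=1$, and \eqref{mj},
\[
\|\R_Ff\|_{H^q}\lesssim\|\{m_j\Delta_jF\}\|_{L^q(\ell^2)}\lesssim\Gamma_{p,q}(F)\|f\|_{H^p}.
\]
Together with Proposition~\ref{lower}\,(i), this proves the norm estimate. By \eqref{tail},
\[
\Gamma_{p,q}(F,J+2)\le\Gamma_{p,q}(T_JF)\lesssim\Gamma_{p,q}(F,J).
\]
The estimate for the essential norm now follows from Lemma~\ref{ess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}]
Use Proposition~\ref{upper} with $b=p$. Put $\gamma=\frac{\alpha+2}p-1>0$ and $x_i=2^{i(1-\frac{\alpha+1}p)}\|\Delta_if\|_p$. Then $2^{-j\gamma}m_j=\sum_{i\le j+1}2^{(i-j)\gamma}x_i$, and so $\|\{2^{-j\gamma}m_j\}\|_{\ell^p}\lesssim\|f\|_{\mathcal D^p_\alpha}$. By \eqref{scalar},
\[
2^{j(1-\frac{\beta+1}q)}\|\Delta_j\R_Ff\|_q\lesssim\big(2^{-j\gamma}m_j\big)\big(2^{j\sigma}\|\Delta_jF\|_q\big).
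\]
Taking $\ell^q$ norms gives $\|\R_F\|\lesssim\|F\|_{B^\sigma_{q,u}}$, and Proposition~\ref{lower}\,(iii) is the converse. The assertions on compactness follow from Lemma~\ref{ess} and \eqref{tail}. For Bergman spaces, replace $\alpha,\beta$ by $\alpha+p,\beta+q$, which does not change $\sigma$.
\end{proof}

\section{Rhaly operators with values in $H^\infty$ and some further results}\label{further}

\begin{proof}[Proof of Theorem~\ref{infty}]
Let $p\le1$ and take $b=2$. By \eqref{scalar}, \eqref{mj} and the inclusion $\ell^p\subset\ell^1$,
\[
\|\R_Ff\|_{H^\infty}\lesssim\sum_jm_j\|\Delta_jF\|_\infty\lesssim\|f\|_{H^p}\sup_j2^{j/p}\|\Delta_jF\|_\infty .
\]
With Proposition~\ref{lower}\,(ii), this proves (i).

For $w\in\D$, an interchange of absolutely convergent sums gives $\R_Ff(w)=\sum_k\widehat f(k)\widehat G_w(k)$, where
\[
G_w(z)=\sum_{k\ge0}\Big(\sum_{n\ge k}\eta_nw^n\Big)z^k=\frac{F(w)-zF(wz)}{1-z}=F(w)+z\,\frac{F(w)-F(wz)}{1-z}.
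\]
The function $G_w$ is analytic on $\overline\D$. For $1<p<\infty$, the norm of the functional $f\mapsto\R_Ff(w)$ on $H^p$ is comparable to $\|G_w\|_{H^{p'}}$. This proves (ii).

The argument for (iii) parallels the description of $\mathfrak M$ by Toeplitz operators, for which see \cite[Chapter~6]{CMR}. By dilation, the functional $f\mapsto\R_Ff(w)$ has the same norm on $H^\infty$ as on the disc algebra, whose dual under the pairing above is $\mathfrak C$. Thus $\|\R_F\|=\sup_w\|G_w\|_{\mathfrak C}$. The forward and backward shifts are bounded on $\mathfrak C$, being adjoints of bounded operators on the disc algebra. Since also $\|1/(1-z)\|_{\mathfrak C}=1$ and $\R_F1=F$, we obtain
\[
\|\R_F\|\asymp\|F\|_{H^\infty}+\sup_{w\in\D}\Big\|\frac{F(wz)}{1-z}\Big\|_{\mathfrak C}
=\|F\|_{H^\infty}+\sup_{r<1}\,\sup_{\zeta\in\T}\Big\|\frac{F(rz)}{1-\bar\zeta z}\Big\|_{\mathfrak C}.
\]
Integration against a measure shows that the supremum over $\zeta$ is $\|F(r\,\cdot)\|_{\mathfrak M}$. Moreover, $\sup_r\|F(r\,\cdot)\|_{\mathfrak M}=\|F\|_{\mathfrak M}$. Indeed, dilations are averages of rotations, and the unit ball of $\mathfrak C$ is convex and closed under locally uniform convergence. Finally, $\|F\|_{H^\infty}\le\|F\|_{\mathfrak M}$, because point evaluations are eigenvectors of the adjoint of multiplication by $F$. This proves (iii).

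Polynomial symbols give operators of finite rank, so their limits give compact operators. Conversely, let $\R_F\in\mathcal K(H^p,H^\infty)$. Then $\R_F$ takes bounded, locally uniformly convergent sequences to uniformly convergent ones. In particular $\R_F(z^N)=\sum_{n\ge N}\eta_nz^n\to0$ uniformly. Hence $F$ belongs to the disc algebra, and so does the image of every polynomial. Each $f\in H^p$ is the locally uniform limit of a bounded sequence of polynomials, so the whole range lies in the disc algebra. By Lemma~\ref{ess}, $\|\R_{T_JF}\|\to0$, which means that $V_J\star F\to F$ in the required norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{besov}]
Minkowski's inequality and the monotonicity of the $\ell^r$ norms give
\[
\big\|\{\|g_j\|_q\}\big\|_{\ell^{\max(q,2)}}\le\|\{g_j\}\|_{L^q(\ell^2)}\le\big\|\{\|g_j\|_q\}\big\|_{\ell^{\min(q,2)}} .
\]
Take $g_j=c_j2^{j/p}\Delta_jF$ for $j\ge J$, and then the supremum over $c$. With $y_j=2^{j/p}\|\Delta_jF\|_q$, we find that
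\[
\|\{y_j\}_{j\ge J}\|_{\ell^{u_1}}\le\Gamma_{p,q}(F,J)\le\|\{y_j\}_{j\ge J}\|_{\ell^{u_0}} .
\]
Thus (i) follows from Theorem~\ref{main}.

In case (ii) it is clear that $u_0<u_1$. Fix $n\ge1$ and let $\zeta=e^{2\pi i/n}$. Given a polynomial $P$ and integers $1\le j_1<\dots<j_n$ with $\deg P\le2^{j_1-1}$, consider the two symbols
\begin{equation}\label{two}
\sum_{l=1}^n2^{-j_l/p}z^{2^{j_l}}P(z),\qquad
\sum_{l=1}^n2^{-j_l/p}(\zeta^lz)^{2^{j_l}}P(\zeta^lz).
\end{equation}
In each of them the $l$-th term is the block of index $j_l$, and all other blocks vanish. Their values of $\Gamma_{p,q}$ are therefore continuous functions of $|P|\in L^q$, independent of the $j_l$. If $|P|$ is replaced by $n^{1/q}\mathbf 1_{[0,2\pi/n)}$, these values become the norms of the identity from $\ell^p_n$ into $\ell^2_n$ and into $\ell^q_n$. In some order, these norms are $n^{1/u_0}$ and $n^{1/u_1}$.

Moduli of polynomials are dense among the nonnegative functions in $L^q$. We can thus choose $P$, with $\|P\|_q\asymp1$, so that the symbols \eqref{two}, suitably labelled $F_n$ and $G_n$, satisfy
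\[
\Gamma_{p,q}(F_n)\asymp n^{1/u_1},\qquad\Gamma_{p,q}(G_n)\asymp n^{1/u_0}.
\]
Do this for $n=1,2,4,8,\dots$, with disjoint sets of indices $j_l$. Take $\frac1{u_1}<\theta<\frac1{u_0}$ and put $F=\sum n^{-\theta}F_n$ and $G=\sum n^{-\theta}G_n$, summing over these $n$. The blocks are bounded in $L^q$, so $F,G\in\hol(\D)$ by \eqref{nik}. Each $\Delta_jG$ is a rotation of $\Delta_jF$.

The numbers $n^{-\theta}\Gamma_{p,q}(F_n)$ decay geometrically, so $\R_F$ is compact by Theorem~\ref{main}. On the other hand, $\Gamma_{p,q}(G)\ge n^{-\theta}\Gamma_{p,q}(G_n)\to\infty$, so $\R_G$ is unbounded. Both functions belong to $B^{1/p}_{q,u}$ precisely when $1/u<\theta$. Letting $\theta$ approach either end of its interval shows that $u_0$ cannot be increased and $u_1$ cannot be decreased.
\end{proof}

\begin{remark}
The same construction encodes any finite matrix $(a_{il})$ with nonnegative entries. Take disjoint arcs $I_i$ and use in the $l$-th term a polynomial whose modulus approximates $\sum_ia_{il}^{1/2}|I_i|^{-1/q}\mathbf 1_{I_i}$. Then $\Gamma_{p,q}^2$ is as close as we wish to the norm of the matrix from $\ell^{p/2}$ into $\ell^{q/2}$. So, for $2<p<\infty$, any two-sided estimate for the norm of Rhaly operators on $H^p$ gives one for arbitrary nonnegative matrices on $\ell^{p/2}$. This accounts for the supremum in Theorem~\ref{diag}\,(b).
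\end{remark}

\begin{proof}[Proof of Theorem~\ref{diag}]
Since $p>\frac p{p+1}$, we may take $q=p$ in Theorems~\ref{main} and~\ref{besov}. Part (a) follows from Theorem~\ref{besov}\,(i) and Theorem~\ref{LP}\,(iii), part (b) from Theorem~\ref{main}, and part (c) from Theorem~\ref{infty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(i)]
By \eqref{nik} and Fatou's lemma, the symbols with $\Gamma_{p,q}(F)<\infty$ form a quasi-Banach space on which the coefficient functionals are continuous. If the assertion were false, the closed graph theorem would give
\begin{equation}\label{false}
\|\R_F\|_{H^p\to H^q}\lesssim\Gamma_{p,q}(F).
\end{equation}
For $p=\infty$, take $F=z^N$ with $N=2^j$. The right side is $1$. The left side is the norm of the functional $\sum a_kz^k\mapsto\sum_{k\le N}a_k$ on $H^\infty$, which is of order $\log N$ by Landau's classical theorem. This is a contradiction.

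For $p<\infty$, put $r=\frac p{p+1}$ and take $F=W_j$. By \eqref{Wj} and \eqref{block}, $\Gamma_{p,q}(W_j)\lesssim2^{j(\frac1r-\frac1q)}$. If $P$ is a polynomial of degree at most $2^{j-1}$, then $\R_{W_j}\big((1-z)z^{2^j}P\big)=z^{2^j}P$. So \eqref{false} gives, for every polynomial $P$ and all large $j$,
\[
\|P\|_q\lesssim2^{j(\frac1r-\frac1q)}\|(1-z)P\|_p .
\]
This is impossible if $q<r$. If $q=r$, the inequality extends by uniform approximation to $P(z)=(1-\rho z)^{-1/r}$, $\frac12<\rho<1$. Since $|1-z|\le2|1-\rho z|$ on $\T$, it yields
\[
\Big(\log\frac1{1-\rho}\Big)^{1/r}\lesssim\Big(\log\frac1{1-\rho}\Big)^{1/p},
\]
which fails as $\rho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(ii)]
The lower bound holds because $\R_{F_L}$ maps $(1-z)h(z^L)$ to $(\Lambda\star h)(z^L)$.

For the upper bound, let $M=\deg\Lambda\ge1$ and choose $j$ with $2^{j-1}<(M+1)L\le2^j$, so that $\deg F_L<2^j$. Given $f$ with $\|f\|_{H^p}=1$, put
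\[
Q=\frac{V_j\star f-(V_j\star f)(1)U_{j+1}}{1-z}.
\]
As in \eqref{formula}, $Q$ is a polynomial and $\R_{F_L}f=F_L\star Q$. We have $\|V_j\star f\|_p\lesssim1$, as noted in the proof of Lemma~\ref{ess}. Hence \eqref{nik}, \eqref{Wj} and \eqref{schur} give
\begin{equation}\label{Q}
\|(1-z)Q\|_p\lesssim1,\qquad\|Q\|_p\lesssim ML .
\end{equation}
For $x,y\in\T$ define
\[
H_x(w)=\sum_{k\ge0}\Big(\sum_n\psi(n/L)\widehat Q(kL+n)e^{inx}\Big)w^k,\qquad G(x,y)=(\Lambda\star H_x)(e^{iy}).
\]
Then $\R_{F_L}f(e^{ix})=G(x,Lx)$. Let $t_1,\dots,t_L\in\T$ be the solutions of $Lt=y$.

A trigonometric polynomial $T$ of degree at most $L$ is reproduced by a kernel of the form \eqref{kernel} with $N=L$. As $q<1$, \eqref{point} gives $|T(x)|^q\lesssim L\int|T(t)|^q(1+L|x-t|)^{-2}dt$, and so $\frac1L\sum_l|T(t_l)|^q\lesssim\|T\|_q^q$. Apply this to $T=G(\cdot,y)$. With $\Phi(x)=\|H_x\|_{H^p}$, we get
\begin{equation}\label{transfer}
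\|\R_{F_L}f\|_q^q=\int_\T\frac1L\sum_l|G(t_l,y)|^q\,dy\lesssim\int_\T\int_\T|G(x,y)|^q\,dy\,dx\le\|\Lambda\|_{p\to q}^q\|\Phi\|_q^q .
\end{equation}

It remains to bound $\|\Phi\|_q$. Comparing coefficients shows that
\[
H_x(e^{iy})=\frac1L\sum_lQ(e^{it_l})\sum_n\psi(n/L)e^{in(x-t_l)} .
\]
Use \eqref{kernel}, together with subadditivity if $p\le1$ and H\"older's inequality if $p>1$. For every $A>0$ this gives $|H_x(e^{iy})|^p\lesssim\sum_l|Q(e^{it_l})|^p(1+L|x-t_l|)^{-A}$. Integrating in $y$,
\[
\Phi(x)^p\lesssim L\int_\T|Q(e^{it})|^p(1+L|x-t|)^{-A}\,dt .
\]
By hypothesis, $\frac1a=\frac1q-\frac1p>1$. Choose $1<\theta<\frac1a$ and $A=\theta p+2$, and let $\varrho(x)=|x|+1/L$. Then $\|\varrho^{-\theta}\|_a\lesssim1$ and $\varrho(x)\le\varrho(t)(1+L|x-t|)$. By H\"older's inequality, Fubini's theorem and \eqref{Q},
\[
\|\Phi\|_q\lesssim\|\varrho^\theta\Phi\|_p\lesssim\|\varrho^\theta Q\|_p\lesssim\|(1-z)Q\|_p+L^{-\theta}\|Q\|_p\lesssim1+ML^{1-\theta}.
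\]
The right side is at most $2$ for large $L$, and \eqref{transfer} completes the proof.
\end{proof}

\section{Rhaly operators between derivative-Hardy spaces}\label{secSp}

\begin{proof}[Proof of Theorem~\ref{Sp}]
Let $0<p\le1$ and $\frac p{p+1}<q<\infty$, and choose $b>p$ with $q>\frac b{b+1}$. By \eqref{kernel} and \eqref{young}, $2^i\|\Delta_if\|_b\lesssim\|\Delta_i(zf')\|_b$ for $i\ge1$. Applying Theorem~\ref{LP}\,(iv) to $zf'$, we see that the numbers $d_i=2^{i(1+\frac1b-\frac1p)}\|\Delta_if\|_b$ satisfy $\|d\|_{\ell^p}\lesssim\|f\|_{S^p}$. By Theorem~\ref{LP}\,(i) and \eqref{square} with $w_j=2^j$,
\begin{equation}\label{Sq}
\|\R_Ff\|_{S^q}\lesssim\|\{2^jm_j\Delta_jF\}\|_{L^q(\ell^2)},\qquad m_j=\sum_{i\le j+1}2^{i(\frac1p-1)}d_i .
\end{equation}

For $p=1$ we have $m_j\lesssim\|f\|_{S^1}$, so $\|\R_Ff\|_{S^q}\lesssim\|F\|_{S^q}\|f\|_{S^1}$ when $q>\frac12$. Since $\R_F1=F$ and $S^p\subset S^1$ for $p\ge1$, it follows that $\|\R_F\|_{S^p\to S^q}\asymp\|F\|_{S^q}$ for all $p\ge1$. If $F\in S^q$, then $\|T_JF\|_{S^q}\to0$, so $\R_F$ is compact by Lemma~\ref{ess}. This proves (i).

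For $p<1$ we have $\|\{2^{j(1-\frac1p)}m_j\}\|_{\ell^p}\lesssim\|d\|_{\ell^p}$, so \eqref{Sq} gives $\|\R_F\|_{S^p\to S^q}\lesssim\Gamma_{p,q}(F)$. Conversely, by \eqref{kernel}, the derivative of $(1-z)\widetilde W_j$ at $e^{it}$ is $O\big(2^j(1+2^j|t|)^{-2/p}\big)$. Hence \eqref{packets} shows that the test functions of Section~\ref{nec} with $\gamma=\frac1p-1$ satisfy $\|f_{c,\gamma}\|_{S^p}\lesssim\|c\|_{\ell^p}$. By \eqref{test} and Theorem~\ref{LP}\,(i), $\Gamma_{p,q}(F)\lesssim\|\R_F\|_{S^p\to S^q}$. In view of Theorem~\ref{main}, we conclude that $\|\R_F\|_{S^p\to S^q}\asymp\|\R_F\|_{H^p\to H^q}$ for every $F$. This and Lemma~\ref{ess} prove (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 356--365.

\bibitem{Bl} O. Blasco, \emph{Ces\`aro-type operators on Hardy spaces}, J. Math. Anal. Appl. 529 (2024), 127017.

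\bibitem{Ca} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoamericana 2 (1986), 381--396.

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy Transform}, Amer. Math. Soc., 2006.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GG} P. Galanopoulos and D. Girela, \emph{Rhaly operators acting on Hardy, Bergman, and Dirichlet spaces}, arXiv:2511.09201.

\bibitem{GG2} P. Galanopoulos and D. Girela, \emph{Rhaly and generalized Hilbert operators between spaces of analytic functions}, arXiv:2609.03837.

\bibitem{GGM} P. Galanopoulos, D. Girela and N. Merch\'an, \emph{Ces\`aro-like operators acting on spaces of analytic functions}, Anal. Math. Phys. 12 (2022), Paper 51.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

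\bibitem{Ma} Y. Ma, \emph{Vector-Carleson, Calder\'on, and Poisson-atomic criteria for generalized Hilbert operators on $H^p$, $p>2$}, arXiv:2609.01116.

\bibitem{NPW} D. Norrbo, J. \'A. Pel\'aez and F. Wu, \emph{The boundedness problem for generalized Hilbert operators on Hardy spaces}, arXiv:2608.19086.

\bibitem{Os} P. Oswald, \emph{On Besov--Hardy--Sobolev spaces of analytic functions in the unit disc}, Czechoslovak Math. J. 33 (1983), 408--426.

\bibitem{Pa} M. Pavlovi\'c, \emph{Function Classes on the Unit Disc: An Introduction}, De Gruyter, 2014.

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{Shi} Y. Shi, \emph{Rhaly operators between Dirichlet-type spaces: a complete classification}, arXiv:2609.15042.

\bibitem{St} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. 74 (1961), 140--170.

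\end{thebibliography}
\end{document}
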